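\documentclass[oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Hcal}{\mathcal{H}}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\title{Spontaneous splitting of spirals in segregated reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the limit as $\beta\to+\infty$ of the system
\[
\partial_tu_i-\Delta u_i=\mu u_i-\beta u_i\sum_{j\ne i}a_{ij}u_j
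\]
in a disk. We prove that rotating spirals with four arms, and equivariant ones with any larger even number of arms, can break up without being perturbed: infinitely many solutions of the limit problem share their initial and boundary data. For four or six arms and weak asymmetry, all the solutions we construct are limits of solutions of the system. We also find infinitely many rotating waves with the same trace and angular speed. Finally, we show that the singular limit is determined by its data if and only if the matrix $(a_{ij})$ is symmetrizable.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the stability of spiraling waves, and more generally the uniqueness of solutions, in the strong competition limit of the Lotka--Volterra system
\begin{equation}\label{eq:beta}
\partial_tu_i-\Delta u_i=\mu u_i-\beta u_i\sum_{j\ne i}a_{ij}u_j\quad\text{in }B\times(0,T),\qquad i=1,\dots,K.
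\end{equation}
Here $B$ is the unit disk of $\R^2=\C$, $K\ge3$, $\mu\in\R$, $a_{ij}>0$, and we prescribe nonnegative continuous data on the parabolic boundary. Set
\[
b_{ij}=\frac{a_{ij}}{a_{ji}},\qquad \widehat u_i=u_i-\sum_{j\neq i}b_{ij}u_j .
\]
As $\beta\to+\infty$, solutions accumulate at solutions of the free boundary problem
\begin{equation}\label{eq:S}
u_i\ge0,\qquad u_iu_j=0\ \ (i\ne j),\qquad(\partial_t-\Delta-\mu)u_i\le0\le(\partial_t-\Delta-\mu)\widehat u_i .
\end{equation}
Solutions of \eqref{eq:S} are taken to be continuous, and the inequalities hold in distributions.

For symmetric coefficients the data determine the solution. This was proved by Conti, Terracini and Verzini \cite{CTV} for three stationary densities in the plane, and by Wang and Zhang \cite{WZ} for the elliptic and parabolic problems with any number of densities. Lai and Velichkov \cite{LV} recently included Lipschitz reactions. Without symmetry, Dancer, Wang and Zhang \cite{DWZ} obtained uniqueness and convergence to equilibrium for finitely many phases on an interval; rotating waves on a circle are studied in \cite{SVZ}.

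In the plane, asymmetry produces spirals. They were observed numerically in \cite{MN}, and Terracini, Verzini and Zilio \cite{TVZ} proved that stationary interfaces wind logarithmically around multiple points. Salort, Terracini, Verzini and Zilio \cite{STVZ} characterized the traces that support a rigidly rotating spiral; see \cite{LT} for rotating solutions with finite $\beta$. The dynamical stability of the spirals is posed as an open problem in \cite[Remark 1.4]{STVZ}. To our knowledge, uniqueness for \eqref{eq:S} with asymmetric coefficients has also remained open. We show that both can fail, however weak the asymmetry.

We first describe the spirals. Let $K=2k$ and
\[
\alpha=\frac1{2\pi}\ln(b_{12}b_{23}\cdots b_{K1}),\qquad \nu=k-\ii\alpha,\qquad\kappa=\frac\alpha k,\qquad\gamma=(1+\ii\kappa)\nu=k+\frac{\alpha^2}k .
\]
A \emph{rotating wave} is a solution of \eqref{eq:S} of the form $\bar u(e^{\ii\omega t}x)$. Suppose that its nodal set consists of $K$ disjoint arcs from $0$ to $\partial B$, separating the densities in counterclockwise order. The combination $\bar u_1-b_{12}\bar u_2+b_{12}b_{23}\bar u_3-\cdots$ then continues to a function $S$ on the universal covering of $\overline B\setminus\{0\}$, with
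\[
-\Delta S+\omega\partial_\theta S=\mu S,\qquad S(r,\theta+2\pi)=e^{2\pi\alpha}S(r,\theta).
\]
We call $\bar u$ a \emph{regular spiral} if $S$ is smooth up to $\partial B$, its gradient does not vanish on the arcs, the arcs are transversal to $\partial B$, and
\begin{equation}\label{eq:S0}
e^{-\alpha\theta}(S-S_0)=O(r^{k+1}),\qquad\text{where }S_0(x)=\real(c\,x^\nu),\quad c\ne0 .
\end{equation}
The spirals of \cite[Theorem 1.1]{STVZ}, which exist for all $\omega\in\R$ and $\mu<\pi^2$, are regular whenever the trace of $S$ is smooth with simple zeros. An example is the trace $e^{\alpha\theta}\cos k\theta$. We consider two cases:
\begin{itemize}
\item[(A)] $K=4$, with arbitrary coefficients and no symmetry;
\item[(B)] $K=2k\ge6$, with $b_{i+2,j+2}=b_{ij}$ and $\bar u_{i+2}(e^{2\pi\ii/k}x)=\bar u_i(x)$, indices modulo $K$.
\end{itemize}

Our main result shows that the center of such a spiral can split instantaneously.

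\begin{theorem}\label{thm:main}
Let $\alpha\neq0$ and let $\bar u$ be a regular spiral satisfying \textup{(A)} or \textup{(B)}. There is a sequence of solutions $u^j$ of \eqref{eq:S}, defined on $\overline B\times[0,T_j]$ with $T_j>0$, such that:
\begin{enumerate}
\item $u^j(\cdot,0)=\bar u$ in $B$, and $u^j(x,t)=\bar u(e^{\ii\omega t}x)$ for $x\in\partial B$;
\item for $0<t\le T_j$ the nodal set of $u^j(\cdot,t)$ is a tree. Its vertices are two triple points in case \textup{(A)}, and $k$ triple points together with one point of multiplicity $k$ in case \textup{(B)};
\item the set of vertices has diameter $(\rho_j+o(1))\sqrt t$ as $t\to0$, where $\rho_j>0$ and
\[
\rho_{j+1}/\rho_j\to e^{-\pi/|\alpha|}\qquad\text{as }j\to\infty .
\]
\end{enumerate}
In particular, the spiral is unstable and its Cauchy--Dirichlet problem has infinitely many local solutions.
\end{theorem}

In \cite{STVZ} the spiral is shown to be unique among rotating waves whose only singular point is the origin. That restriction cannot be removed.

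\begin{theorem}[Rotating waves]\label{thm:rot}
Assume in addition that $\mu<\pi^2$. Then $\bar u$ is the uniform limit of a sequence of distinct rotating waves with the same trace and the same angular speed. Their nodal sets are as in Theorem \ref{thm:main}(2), and the diameters of consecutive vertex sets have ratio tending to $e^{-\pi/|\alpha|}$.
\end{theorem}

One might hope that the approximation \eqref{eq:beta} discards the split solutions. For weak asymmetry we prove that it does not.

\begin{theorem}[Instability for large $\beta$]\label{thm:beta}
There is $\eta>0$ with the following property. In Theorem \ref{thm:main}, let $K\in\{4,6\}$ and $\max|b_{il}-1|\le\eta$. Then each $u^j$ is the uniform limit on $\overline B\times[0,T_j/2]$, as $\beta\to+\infty$, of solutions of \eqref{eq:beta} with boundary data $\bar u(e^{\ii\omega t}x)$ and initial data converging uniformly to $\bar u$.
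\end{theorem}

Our last result identifies all the matrices for which the singular limit is well posed. The implications from (i) amount, after rescaling, to the known symmetric theory. The converse implications are new.

\begin{theorem}[Characterization of uniqueness]\label{thm:iff}
Let $K\ge3$, $a_{ij}>0$ and $\mu\in\R$. The following are equivalent:
\begin{itemize}
\item[(i)] $(a_{ij})$ is symmetrizable, that is, $a_{ij}a_{jl}a_{li}=a_{ji}a_{lj}a_{il}$ for all distinct $i,j,l$;
\item[(ii)] solutions of \eqref{eq:S} in $B\times(0,T)$ are determined by their initial and boundary data;
\item[(iii)] stationary solutions of \eqref{eq:S} in $B$, with $\mu$ replaced by $0$, are determined by their trace;
\item[(iv)] whenever the data of \eqref{eq:beta} converge uniformly to segregated data as $\beta\to+\infty$, the solutions converge uniformly.
\end{itemize}
\end{theorem}

\begin{remark}
Case (B) includes three species, each occupying two of six arms, for every non-symmetrizable $3\times3$ matrix; see the end of Section \ref{sec:limit}. We do not decide the stability of spirals with an odd number of arms, or of non-equivariant ones with $K\ge6$. We do not know whether Theorem \ref{thm:beta} holds for strong asymmetry.
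\end{remark}

The mechanism is the following. For even $K$, the linear equation for $S$ admits perturbations $e^{\alpha\theta}f(r)$, on which the Laplacian acts as
\[
f''+\frac1rf'+\frac{\alpha^2}{r^2}f .
\]
The solutions $\cos(\alpha\ln r+\varphi)$ oscillate infinitely often at the origin. We replace the center of the spiral by an explicit split configuration of size $\eps$, whose far field excites this mode. All other modes can be matched by the implicit function theorem. What remains is a scalar equation $\sin(\alpha\ln\eps+\varphi)=o(1)$, which has infinitely many roots. Oscillations around a singular solution play a similar role in the work of Joseph and Lundgren \cite{JL}, and in non-uniqueness results for geometric flows based on expanding solutions \cite{AIC,GR}.

Section \ref{sec:twisted} adapts the lifting of \cite{TVZ,STVZ} to several singular points. Section \ref{sec:profiles} contains the matching, which yields Theorem \ref{thm:rot} and self-similar solutions in the plane. In Section \ref{sec:main} we transplant the latter to the disk. Theorems \ref{thm:beta} and \ref{thm:iff} are proved in Section \ref{sec:limit}, through a weak-strong uniqueness principle. Standard estimates at conical points are collected in the Appendix.

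\section{An equivalent problem for twisted functions}\label{sec:twisted}

Let $P\subset\C$ be a finite set of \emph{vertices}, each carrying an integer $q_p\ge3$ and a real number $\alpha_p$, and put $\nu_p=q_p/2-\ii\alpha_p$. A \emph{twisted function} is a real multivalued function on the complement of $P$ which is multiplied by $(-1)^{q_p}e^{2\pi\alpha_p}$ after a counterclockwise turn around $p$. The model is $\real(c(y-p)^{\nu_p})$.

\emph{Absolute values and norms of twisted functions, and of their derivatives, are always computed after multiplication by $e^{-\Theta}$, where $\Theta=\sum_p\alpha_p\arg(y-p)$.} They are then single-valued.

Let $(r,\theta)$ be polar coordinates at $p$. We say that $U$ is \emph{tame} at $p$ if, near $p$,
\[
U=\real(c_p(y-p)^{\nu_p})+E,\qquad |E|+r|\nabla E|\le\eta_p|c_p|r^{q_p/2},\qquad c_p\ne0 .
\]
Here $\eta_p$ is fixed so small that $U$ has exactly $q_p$ zeros on each small circle, all simple and close to those of the leading term. These zeros form $q_p$ arcs on which $q_p\theta/2-\alpha_p\ln r$ is bounded. Between two consecutive arcs, the actual values of a branch of $U$ are therefore $O(r^{\gamma_p})$, where $\gamma_p=q_p/2+2\alpha_p^2/q_p\ge3/2$.

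We say that the zero set of $U$ is an \emph{admissible tree} if:
\begin{itemize}
\item it is a tree with tame vertices $P$ and $K$ ends, on the boundary or at infinity, and $\nabla U\ne0$ on its edges;
\item its faces $\Omega_1,\dots,\Omega_K$ are numbered counterclockwise, and $e^{2\pi\alpha_p}=b_{i_1i_2}b_{i_2i_3}\cdots b_{i_qi_1}$ whenever $\Omega_{i_1},\dots,\Omega_{i_q}$ are the faces around $p$ in counterclockwise order.
\end{itemize}
On a compact region whose boundary is transversal to the edges, this structure is preserved, up to isotopy, by perturbations $E$ that are small in $C^1$ away from $P$ and for which $r^{-q_p/2}(|E|+r|\nabla E|)$ is small near each $p$.

\begin{lemma}\label{lem:fold}
Let $U(\cdot,t)$ be twisted functions on $\overline B$ whose zero sets form an isotopy of admissible trees. Assume that the vertices move along $C^1$ curves and are tame locally uniformly in $t$, and that $(\partial_t-\Delta-\mu)U=0$ away from them. Then there is a solution $u$ of \eqref{eq:S} such that $u_i$ is positive exactly in $\Omega_i$, where it is a constant multiple of a branch of $U$.
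\end{lemma}

We call $u$ the \emph{folding} of $U$. It is defined up to one positive factor.

\begin{proof}
The faces are simply connected. Let $u_1$ be a multiple of a branch of $U$, positive in $\Omega_1$. Across an edge from $\Omega_i$ to $\Omega_j$, define $u_j$ by requiring that $-b_{ij}u_j$ be the continuation of $u_i$. By the condition on $\alpha_p$, a turn around a vertex returns the function we started from, so $u$ is well defined.

Near such an edge, $\widehat u_i=-b_{ij}\widehat u_j$ solves the linear equation. Its positive and negative parts $u_i$ and $b_{ij}u_j$ are subsolutions, and hence $\widehat u_l$ is a supersolution for $l\neq i,j$. Near a vertex $u=O(r^{3/2})$. Cutting off a test function at distance $\rho$ from the vertices thus produces an error $O(\rho^{3/2})$, and the inequalities hold across them.
\end{proof}

We next fix the configuration used until the end of Section \ref{sec:main}. Let $(q,n)=(3,1)$ in case (A) and $(q,n)=(k,k)$ in case (B), so that $q+n=K$. The vertices are $0$, with data $(q,\alpha_0)$, and the $n$-th roots of unity, with data $(3,\alpha_1)$, where
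\[
\alpha_1=\frac1{2\pi}\ln(b_{12}b_{23}b_{31}),\qquad \alpha_0=\alpha-n\alpha_1 .
\]
Thus $e^{2\pi\alpha_0}=b_{13}b_{34}b_{41}$ in case (A), and $e^{2\pi\alpha_0}=b_{13}^k$ in case (B). Later we move these vertices, keeping their data. Outside a disk containing them, $e^{-\alpha\theta}U$ is single-valued and $e^{-\Theta}$ is comparable to $e^{-\alpha\theta}$.

In case (B) we work only with \emph{equivariant} functions: rotation by $2\pi/k$, lifted as $\theta\mapsto\theta+2\pi/k$ near infinity, multiplies them by $e^{2\pi\alpha/k}$. Near $0$ this reads $U(r,\theta+2\pi/k)=-e^{2\pi\alpha_0/k}U(r,\theta)$, so the angular frequencies of $e^{-\alpha_0\theta}U$ lie in $k/2+k\Z$. We call this vertex the \emph{center}. All other vertices, including both vertices in case (A), are called \emph{free}; their frequencies lie in $1/2+\Z$.

With $d=\min(1,\dist(\cdot,P))$, we use the spaces
\[
H^1_*=\{d^{-1}U,\ \nabla U\in L^2\},\quad H^2_*=\{d^{-2}U,\ d^{-1}\nabla U,\ \nabla^2U\in L^2\},\quad\Dcal=\{U\in H^1_*:\Delta U\in L^2\}.
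\]
On a disk, $\Dcal$ includes $H^2$ regularity up to the boundary. By Lemma \ref{lem:K}, $\Dcal$ is the direct sum of $H^2_*$ and of the functions $\real(c(y-p)^{\nu_p-1})$, cut off near the free vertices.

To move the free vertices by $h=(h_p)$, we use
\[
\Psi_h=\mathrm{id}+Y_h,\qquad Y_h=\sum_ph_p\chi_p,
\]
where the $\chi_p$ are congruent radial cutoffs with small supports, equal to $1$ near $p$. In case (B) we take $Y_h$ equivariant. The pullback of an operator $L$ by $\Psi_h$ is denoted by $L_h$.

\section{Split profiles}\label{sec:profiles}

\subsection{An explicit entire solution}

\begin{lemma}\label{lem:core}
After a rigid motion of the vertices, there is a twisted harmonic function $V^0$ whose zero set is an admissible tree as in Theorem \ref{thm:main}(2), and such that for large $|y|$
\begin{equation}\label{eq:core}
V^0=S_0+\real\sum_{l\ge0}c_l\,y^{-l-\ii\alpha},\qquad c_0\ne0 .
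\end{equation}
Its face $\Omega_i$ is asymptotic to the face of $S_0$ corresponding to $\bar u_i$.
\end{lemma}

\begin{proof}
Put $\sigma_0=q/2-1-\ii\alpha_0$, $\sigma_1=1/2-\ii\alpha_1$, and
\[
F(y)=C\int_0^y\zeta^{\sigma_0}(1-\zeta^n)^{\sigma_1}\,d\zeta,\qquad V^0=\real F .
\]
Choose $C\neq0$ so that $F(1)$, computed along $[0,1]$, is imaginary. In case (B) we have $F(e^{2\pi\ii/k}y)=-e^{2\pi\alpha_0/k}F(y)$ for $|y|<1$, so the same holds at every root of unity. Near each vertex, $F$ is then an imaginary constant plus $(y-p)^{\nu_p}$ times a nonvanishing holomorphic function. Hence $V^0$ is twisted and tame. It has no critical points off $P$.

At infinity $F'=C'y^{\nu-1}(1-y^{-n})^{\sigma_1}$. In case (A) we move the origin to $\sigma_1/(\sigma_0+\sigma_1)$. In both cases we obtain
\[
F'=C'y^{\nu-1}\big(1-c'y^{-k}+O(y^{-k-1})\big),
\]
with $c'=\sigma_0\sigma_1/(2\sigma_0+2\sigma_1)$ in case (A) and $c'=\sigma_1$ in case (B). In particular $c'\ne0$. Since $\alpha\ne0$, integration produces no logarithm, and the multiplier $e^{2\pi\alpha}\neq1$ rules out a real additive constant. This gives \eqref{eq:core} up to the value of the leading coefficient.

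The zero set is thus a finite graph with $K$ ends, possibly together with closed curves. If it had a bounded face, it would have a simply connected one. There a branch of $V^0$ would be harmonic with zero boundary values, which is impossible. So the zero set is a forest. Each of its trees satisfies $\sum(q_p-2)=\#\{\text{ends}\}-2$. Since $\sum_P(q_p-2)=K-2$, there is only one tree.

In case (A) the two vertices are therefore joined by an edge. In case (B), by symmetry, the center is joined to each free vertex. The remaining edges go to infinity. Number the faces so that $\Omega_2$ lies between the two unbounded edges at the vertex originally at $1$. The choice of $\alpha_0$ and $\alpha_1$ makes the tree admissible. Finally, a rotation aligns $\Omega_1$ with the first face of $S_0$, and a constant factor makes the leading terms equal.
\end{proof}

Fix $R$ such that $B_{R/2}$ contains the vertices and the supports of the $\chi_p$.

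\subsection{The exterior problems}

We treat two problems at once:
\begin{align}
L^\eps&=\Delta+\tfrac{\eps^2}2(r\partial_r+\kappa\partial_\theta-\gamma),&S^\eps&=S_0&&\text{in }\C,\tag{SS}\\
L^\eps&=\Delta+\eps^2(\mu-\omega\partial_\theta),&S^\eps(y)&=\eps^{-\gamma}S(\eps^{1+\ii\kappa}y)&&\text{in }B_{1/\eps}.\tag{RW}
\end{align}
The first gives self-similar solutions. The second gives rotating waves, and there we assume $\mu<\pi^2$. In both, $L^\eps S^\eps=0$, and $S^\eps\to S_0=:S^0$ smoothly on compact annuli as $\eps\to0$.

Put $s=\ln(\eps r)$ and $s_0=\ln(\eps R)\le-2$. For $m\in\Z$, the function $e^{(\alpha+\ii m)\theta}f(s)$ is annihilated by $L^\eps$ exactly when
\begin{equation}\label{eq:ode}
g''=\big((m-\ii\alpha)^2+Q_m(s)\big)g,
\end{equation}
where
\[
\begin{aligned}
f&=\exp(-e^{2s}/8)\,g,&Q_m&=\tfrac12(1+k-\ii\kappa m)e^{2s}+\tfrac1{16}e^{4s}&&\text{in (SS)},\\
f&=g,&Q_m&=(\omega\alpha-\mu+\ii\omega m)e^{2s}&&\text{in (RW)}.
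\end{aligned}
\]
We use the energy $\mathcal E(g)=\int|g'|^2+(m^2+e^{4s})|g|^2$, taken over $(s_0,\infty)$ in (SS) and over $(s_0,0)$ in (RW). An \emph{exterior solution} is a solution of finite energy which, in (RW), vanishes at $s=0$.

\begin{lemma}\label{lem:ext}
For every $m$ there is a nontrivial exterior solution $f_m$, independent of $\eps$. For $m\neq0$, the number $\Lambda^\eps_m=f_m'(s_0)/f_m(s_0)$ is well defined, and
\[
\sup_{s\ge s_0}|f_m|\le C|f_m(s_0)|,\qquad|\Lambda_m^\eps-\Lambda_m^0|\le C\eps,\qquad\text{where }\Lambda_m^0=-\sign(m)(m-\ii\alpha),
\]
with $C$ independent of $m$ and $\eps$. The solution $f_0$ can be taken real and bounded, with $f_0=\cos(\alpha s+\varphi)+o(1)$ in $C^1$ as $s\to-\infty$.
\end{lemma}

\begin{proof}
Let $m\ne0$. Following \cite[Lemma 3.1]{STVZ}, multiply the quadratic form of \eqref{eq:ode} by $1+\ii\alpha/m$ and take the real part. In the two problems the result is, respectively,
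\[
\int|g'|^2+\Big(m^2+\alpha^2+\frac{1+\gamma}2e^{2s}+\frac{e^{4s}}{16}\Big)|g|^2,\qquad\int|g'|^2+(m^2+\alpha^2-\mu e^{2s})|g|^2 .
\]
Both dominate a fixed multiple of $\mathcal E(g)$ when $g$ vanishes at the finite endpoints. For the second we use $j_{1,1}^2\int e^{2s}|g|^2\le\int|g'|^2+|g|^2$ on $H^1_0(-\infty,0)$, where $j_{1,1}>\pi$ is the first zero of $J_1$ \cite[Lemma A.2]{STVZ}. The forms are also uniformly bounded with respect to $\mathcal E$.

Apply the Lax--Milgram theorem with the lifting $(1-|m|(s-s_0))^+$. We obtain a unique exterior solution with $g(s_0)=1$, and $\mathcal E(g)\le C|m|$. Hence $\sup|g|^2\le2\|g\|_2\|g'\|_2\le C$.

Now test \eqref{eq:ode} with $\chi(s)e^{\Lambda_m^0(s-s_0)}$, where $\chi=1$ for $s\le-1$ and $\chi=0$ for $s\ge-1/2$. Two integrations by parts give
\[
|g'(s_0)-\Lambda_m^0|\le C|m|\int_{s_0}^0e^{2s-|m|(s-s_0)}\,ds+C|m|e^{|m|(1+s_0)}\le Ce^{s_0}.
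\]
Passing from $g$ to $f$ changes the logarithmic derivative by $O(\eps^2)$.

For $m=0$ the equation is real. In (SS) its potential tends to $+\infty$ as $s\to+\infty$, so a decaying solution exists. The behavior at $-\infty$ follows from $\alpha\neq0$ and $Q_0=O(e^{2s})$.
\end{proof}

For $W$ defined near $\partial B_R$, let $W_m(r)$ be the Fourier coefficients of $e^{-\alpha\theta}W$, and set
\[
\mathcal B^\eps W=\sum_{m\ne0}\big(RW_m'(R)-\Lambda_m^\eps W_m(R)\big)e^{\ii m\theta}.
\]
This is real, since $\Lambda_{-m}^\eps=\overline{\Lambda_m^\eps}$. By Lemma \ref{lem:ext}, $\mathcal B^\eps$ is norm continuous in $\eps\ge0$ as an operator from $H^2$ into the space $\dot H^{1/2}$ of mean-zero functions in $H^{1/2}(\partial B_R)$. In case (B) only $m\in k\Z$ occur. By \eqref{eq:core}, $\mathcal B^0(V^0-S_0)=0$.

\subsection{Matching}

\begin{lemma}\label{lem:onto}
The operator $\mathcal T=(\Delta,\mathcal B^0)\colon\Dcal(B_R)\to L^2(B_R)\times\dot H^{1/2}$ is onto.
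\end{lemma}

\begin{proof}
\textbf{Step 1. The index is $1$.} Let $\mathcal T'$ be the analogous operator with boundary components $RW_m'+(|m|+1)W_m$ for all $m$, including $m=0$. Replace each $\alpha_p$ by $t\alpha_p$, $0\le t\le1$, and conjugate by $e^{t\Theta}$. This gives a continuous family of operators on a fixed space $H^2_*$. They are semi-Fredholm, by Lemma \ref{lem:K}(a) and the usual interior and boundary estimates, so their index is constant. The dimension of $\Dcal/H^2_*$ is constant too.

For $t=0$, the operator $\mathcal T'$ is an isomorphism on $\Dcal$ by the Lax--Milgram theorem in $H^1_*$. Here Hardy's inequality holds because no vertex has frequency $0$. So $\mathcal T'$ has index $0$ on $\Dcal$ for $t=1$. Up to a compact perturbation, $\mathcal T$ is $\mathcal T'$ with one scalar condition removed.

\textbf{Step 2. The kernel has dimension at most $1$.} If $\mathcal TZ=0$, then $Z$ extends to a bounded twisted harmonic function on $\C\setminus P$. Indeed its nonzero modes decay, and its zero mode is a combination of $\cos(\alpha\ln r)$ and $\sin(\alpha\ln r)$. In the coordinates preceding the rigid motion, set
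\[
H(y)=y^{n/2-1-\ii\alpha_0}(1-y^n)^{-1/2-\ii\alpha_1}.
\]
The holomorphic function $\partial_1Z-\ii\partial_2Z$ has the same multipliers as $H$. It is $O(r^{-1/2})$ at the free vertices, $O(r^{k/2-1})$ at the center, and $O(r^{-1})$ at infinity. These are the exact orders of $H$. By Liouville's theorem the quotient is a constant $a\in\C$, and so $Z=\real(a\int_0^yH)$. Since $Z$ vanishes at the vertex $1$,
\[
\real\Big(a\,\frac{\Gamma(\frac12-\ii\alpha_0/n)\,\Gamma(\frac12-\ii\alpha_1)}{\Gamma(1-\ii\alpha/n)}\Big)=0 .
\]
This confines $a$ to a real line.
\end{proof}

\begin{proposition}\label{prop:profiles}
In each of the problems \textup{(SS)} and \textup{(RW)} there are $\eps_j\to0$, with $\eps_{j+1}/\eps_j\to e^{-\pi/|\alpha|}$, and twisted solutions $V_j$ of $L^{\eps_j}V_j=0$, locally in $H^2_*$, with the following properties.
\begin{enumerate}
\item The vertices of $V_j$ converge to those of $V^0$, and its zero set is an admissible tree of the same type.
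\item $|V_j-S^{\eps_j}|+|\partial_\theta(V_j-S^{\eps_j})|\le C$ for $|y|\ge R$.
\item In \textup{(SS)}, $V_j-S_0$ and its gradient belong to $L^2(\C\setminus B_R;e^{\eps_j^2|y|^2/4}dy)$. In \textup{(RW)}, $V_j=S^{\eps_j}$ on $\partial B_{1/\eps_j}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1. The nonzero modes.} For $W\in H^2_*(B_R)$ consider
\[
\mathcal F(W,h,\eps)=\big(L^\eps_hW,\ \mathcal B^\eps(W-S^\eps)\big)\in L^2\times\dot H^{1/2}.
\]
This map and its derivative in $(W,h)$ are continuous, and $\mathcal F(V^0,0,0)=0$. The derivative at that point is $(W',h)\mapsto\mathcal T(W'-Y_h\cdot\nabla V^0)$. Near a free vertex,
\[
Y_h\cdot\nabla V^0\in\real\big(c_p\nu_ph_p(y-p)^{\nu_p-1}\big)+H^2_*,\qquad c_p\neq0 .
\]
Thus $W'-Y_h\cdot\nabla V^0$ ranges over all of $\Dcal$, and the derivative is onto by Lemma \ref{lem:onto}. The implicit function theorem, applied on a complement of the kernel, gives zeros $(W^\eps,h^\eps,\eps)$ depending continuously on small $\eps\ge0$. Put $V^\eps=W^\eps\circ\Psi_{h^\eps}^{-1}$.

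\textbf{Step 2. The zero mode.} Let $w^\eps_m$ be the Fourier coefficients of $e^{-\alpha\theta}(V^\eps-S^\eps)$. By \eqref{eq:core}, $w^0_0=|c_0|\cos(\alpha\ln r-\arg c_0)$. Therefore, as $\eps\to0$,
\[
R\,(w_0^\eps)'(R)f_0(s_0)-w_0^\eps(R)f_0'(s_0)=\alpha|c_0|\sin(\alpha\ln\eps+\varphi+\arg c_0)+o(1).
\]
The left side is real and continuous in $\eps>0$. So it vanishes along a sequence $\eps_j$ with the stated ratio.

For these values, the Cauchy data of each $w_m^\eps$ at $R$ are those of a multiple of $f_m$. For $m=0$ this multiple is bounded in $j$. We use these multiples to extend $V^{\eps_j}-S^{\eps_j}$ beyond $B_R$. The series converges in energy, and we obtain a solution $V_j$ satisfying (3).

Since $\sum|w_m^\eps(R)|\le C$, Lemma \ref{lem:ext} bounds $V_j-S^{\eps_j}$ outside $B_R$. Interior estimates near $\partial B_R$ then give $\sum|m||w_m^\eps(R)|\le C$, and (2) follows. Each mode converges, so $V_j\to V^0$ smoothly on compact sets away from the vertices.

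\textbf{Step 3. The zero set.} The difference $E=W^{\eps_j}-V^0$ tends to $0$ in $H^2_*$, and near the vertices $\Delta E\to0$ in $H^1$. Lemma \ref{lem:K}(c) gives $|E|+r|\nabla E|=o(1)r^{3/2}$ at the free vertices. At the center, iterating Lemma \ref{lem:K}(d) gives $|V_j|+r|\nabla V_j|\le Cr^{k/2}$. Hence $\Delta E=O(\eps_j^2r^{k/2})$, and a further application gives $|E|+r|\nabla E|=o(1)r^{k/2}$. So on any fixed large disk $B_{R'}$ the zero set of $V_j$ is isotopic to that of $V^0$, for large $j$.

Take $R'$ large and $r_0$ small. By (2) and \eqref{eq:S0}, $V_j$ has exactly $K$ zeros, simple and close to those of $S_0$, on each circle of radius $r\ge R'$ in (SS), and of radius $R'\le r\le r_0/\eps_j$ in (RW).

In (RW) we finally return to $x=\eps_j^{1+\ii\kappa}y$. For $r_0/2\le|x|\le1$, the function $\eps_j^\gamma V_j-S$ is $O(\eps_j^k)$, solves a fixed elliptic equation, and vanishes on $\partial B$. It is thus small in $C^1$ for $|x|\ge r_0$, where the nodal arcs of $S$ persist. Discarding finitely many $j$ completes the proof.
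\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rot}]
Take $V_j$ from (RW), let $\eps_j^\gamma V_j(\eps_j^{-1-\ii\kappa}x)$ rotate with speed $\omega$, and apply Lemma \ref{lem:fold}. This function equals $S$ on $\partial B$, and its faces carry the same labels there. So its folding can be normalized to have the trace of $\bar u$. Away from $0$ the foldings converge to $\bar u$. By Step 3 they are bounded by $C(|x|+\eps_j)^\gamma$, so the convergence is uniform. The vertex sets have diameter $(1+o(1))\eps_j\operatorname{diam}P$.
\end{proof}

\section{End of the proof of Theorem \ref{thm:main}}\label{sec:main}

Fix a solution $V=V_j$ of (SS), write $\eps=\eps_j$, and let $P$ now be its vertex set. Constants may depend on $j$. Multiplying by $e^{-\mu t}$, we work with $\Hcal=\partial_t-\Delta$ and with the caloric function $\Sigma=e^{-\mu t}S(r,\theta+\omega t)$. In the variables
\begin{equation}\label{eq:sim}
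\tau=\ln t,\qquad x=(\eps\sqrt t)^{1+\ii\kappa}y,\qquad U(x,t)=(\eps\sqrt t)^\gamma W(y,\tau),
\end{equation}
the equation $\Hcal U=0$ becomes $\partial_\tau W=AW$, with $A=\eps^{-2}L^\eps$. Both $S_0$ and $V$ are steady states, and $S_0$ is unchanged by \eqref{eq:sim}. We seek a solution that tends to $V$ as $\tau\to-\infty$ and agrees with $\Sigma$ on $\partial B$.

\textbf{Step 1. Linear theory.} Let $X_0$ be the space of twisted functions in $L^2(\C;e^{\eps^2|y|^2/4}dy)$. Let $X_1$ consist of the $Z\in H^1_*$, with the same weight, such that $AZ\in X_0$, and let $X_2=\{Z\in X_1:AZ\in X_1\}$. Integration by parts against the weight gives $\||y|Z\|_{X_0}\le C\|Z\|_{H^1_*}$. Hence $X_1$ embeds compactly in $X_0$. After complexification, we claim that
\begin{equation}\label{eq:res}
\|(\lambda-A)^{-1}\|_{X_0\to X_0}\le C/|\lambda|\qquad\text{for }\real\lambda\ge0,\ |\lambda|\text{ large}.
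\end{equation}

Consider first $|y|>R$ with Dirichlet conditions, and conjugate by $e^{\alpha\theta}$. The operator $\Delta+\frac{\eps^2}2r\partial_r$ is associated with the weighted Dirichlet form. The operator $\partial_\theta$ is skew and bounded as a form, and the other terms have lower order. The Lax--Milgram theorem gives \eqref{eq:res} there, together with a bound $C|\lambda|^{-1/2}$ for the gradient. The same bounds hold for the Laplacian with one vertex, by Lemma \ref{lem:K}(e), and for the ordinary Laplacian.

Patch these inverses with a finite partition of unity. The commutators, and the drift on bounded sets, have first order and give errors $O(|\lambda|^{-1/2})$. This produces a right inverse satisfying \eqref{eq:res}. The same local estimates give injectivity, and the claim follows.

Thus $A$ has compact resolvent and finitely many eigenvalues in $\real\lambda\ge0$. Choose $\delta\in(0,1/2)$ so that none lies on $\real\lambda=\delta$. On the half-line $\tau<\tau_0$, with functions multiplied by $e^{-\delta(\tau-\tau_0)}$ before taking norms, set
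\[
\mathbb E=H^{k+2}_\tau(X_1)\cap H^{k+1}_\tau(X_2),\qquad\mathbb F=H^{k+1}_\tau(X_1).
\]
The resolvent commutes with $A$, so \eqref{eq:res} also holds in $X_1$. Extend the data to $\tau\in\R$ and apply Plancherel's theorem on $\real\lambda=\delta$. This gives a right inverse $\mathbb F\to\mathbb E$ of $\partial_\tau-A$, with norm independent of $\tau_0$.

\textbf{Step 2. Moving the vertices.} We eliminate the positions of the vertices by a device like that of Brauner, Hulshof and Lunardi \cite{BHL}. By tameness and Lemma \ref{lem:K}(b),(c), each $Z\in X_1$ determines a unique $h$, boundedly and linearly, such that
\[
\widetilde Z:=Z+Y_h\cdot\nabla V\in H^2_*\quad\text{near }P .
\]

Let $\Sigma^\sharp$ denote $\Sigma$ in the variables \eqref{eq:sim}. By \eqref{eq:S0} and interior estimates,
\begin{equation}\label{eq:sharp}
\Sigma^\sharp-S_0=O\big((|x|+t)|y|^k\big),
\end{equation}
and the same holds after applying $\partial_\tau$, $r\partial_r$ and $\partial_\theta$ any number of times. Let $\zeta$ be a radial cutoff, equal to $0$ in $B_R$ and to $1$ outside $B_{2R}$, and put $G=\zeta(\Sigma^\sharp-S_0)$. Then $(\partial_\tau-A)G$ is supported in $\overline B_{2R}\setminus B_R$, and its norm in $\mathbb F$ is $O(e^{\tau_0/2})$.

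For $Z\in\mathbb E$ define $W$ by $W\circ\Psi_h=V+\widetilde Z+G$. The pullback of $(\partial_\tau-A)W$ equals $(\partial_\tau-A)(Z+G)-N(Z)$, where
\[
N(Z)=\big[A_hV+A(Y_h\cdot\nabla V)\big]+(A_h-A)\widetilde Z+\big((D\Psi_h)^{-1}Y_{\dot h}\big)\cdot\nabla(V+\widetilde Z)-Y_{\dot h}\cdot\nabla V .
\]
Since $AV=0$, the bracket vanishes to second order in $h$. So $N$ has no constant or linear part. It is supported in $B_R$ and vanishes near the center.

Away from the vertices, $X_1$ and $X_2$ are locally $H^2$ and $H^4$, and $N$ involves at most two space derivatives. Near a free vertex, $\Psi_h$ is a translation and
\[
N(Z)=\Big(\dot h_p+\frac{1+\ii\kappa}2h_p\Big)\cdot\nabla\widetilde Z .
\]
There $\widetilde Z\in H^2_*$ and $\Delta\widetilde Z\in H^1$, so Lemma \ref{lem:K}(c) gives $\|\nabla\widetilde Z\|_{\Dcal}\le C\|Z\|_{X_2}$. Moreover $|\dot h|\le C\|\partial_\tau Z\|_{X_1}$, and $H^{k+1}_\tau$ is an algebra. Consequently, for small $Z,Z'$ and uniformly in $\tau_0$,
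\begin{equation}\label{eq:N}
\|N(Z)-N(Z')\|_{\mathbb F}\le C(\|Z\|_{\mathbb E}+\|Z'\|_{\mathbb E})\|Z-Z'\|_{\mathbb E}.
\end{equation}

\textbf{Step 3. The boundary condition.} We use an inner-outer gluing, as is done for another equation in \cite{ABC}. For $|y|\ge2R$ we have $W=\Sigma^\sharp+(V-S_0+Z)$. Let $\Xi(x,t)$ denote $V-S_0+Z$ in the original variables. Interior estimates on balls of radius $1/|y|$ give
\begin{equation}\label{eq:gauss}
|Z|+|\nabla Z|\le C|y|^Ce^{-\eps^2|y|^2/8}\|Z\|_{X_2}\qquad(|y|\ge2R),
\end{equation}
and a similar bound for $V-S_0$. Note that $\eps^2|y|^2=|x|^2/t$.

Take radial cutoffs $\chi_1$, passing from $1$ to $0$ in $2/3\le|x|\le3/4$, and $\chi_2$, passing from $0$ to $1$ in $1/3\le|x|\le1/2$. Let $w$ be the twisted solution of
\[
\Hcal w=-[\Hcal,\chi_1]\Xi\quad\text{in }\{1/4<|x|<1\},
\]
with zero initial and boundary data. For $e^{-\alpha\theta}w$ this is a standard parabolic problem with smooth coefficients. By \eqref{eq:gauss},
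\[
\|w(\cdot,t)\|_{C^1}\le Ct^{-C}e^{-1/(18t)}(1+\|Z\|_{\mathbb E}).
\]
Since $w$ is caloric for $|x|<2/3$, all its derivatives obey such a bound on the support of $\nabla\chi_2$.

Let $J(Z)$ be the source term $-[\Hcal,\chi_2]w$, written in the variables \eqref{eq:sim}. On its support the square root of the Gaussian weight is at most $e^{1/(32t)}$. Hence $J\colon\mathbb E\to\mathbb F$ is affine, and both $J(0)$ and its linear part tend to $0$ as $\tau_0\to-\infty$. By \eqref{eq:N} and the contraction principle, the equation
\[
(\partial_\tau-A)Z=N(Z)+J(Z)-(\partial_\tau-A)G
\]
has a solution for $\tau_0$ sufficiently negative, and $\|Z\|_{\mathbb E}\to0$ as $\tau_0\to-\infty$.

Define $U$ by \eqref{eq:sim} for $|x|\le1/4$, and by $U=\Sigma+\chi_1\Xi+\chi_2w$ for $|x|\ge2R\eps\sqrt t$. The definitions agree on the overlap, and the commutators cancel. So $\Hcal U=0$ away from the vertices, and $U=\Sigma$ on $\partial B$.

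\textbf{Step 4. The zero set.} As $\tau\to-\infty$, we have $\partial_\tau^lZ\to0$ in $X_2$ for $l\le k$. So $h\to0$, and $W\circ\Psi_h\to V$ in $C^1$ on compact sets away from $P$. At the free vertices, Lemma \ref{lem:K}(c) gives $|\widetilde Z|+r|\nabla\widetilde Z|=o(1)r^{3/2}$.

Near the center, $\partial_\tau Z=AZ$. Lemma \ref{lem:K}(a),(b) and interior estimates give $|\partial_\tau^lZ|+r|\nabla\partial_\tau^lZ|=o(1)r$ for $l\le k$. Each application of Lemma \ref{lem:K}(d) raises the exponent by one, up to $k/2$, at the cost of one $\tau$-derivative. Thus $|Z|+r|\nabla Z|=o(1)r^{k/2}$.

We conclude as in Proposition \ref{prop:profiles}, for $R'$ large, $r_0$ small and $t\le T_j$ small. In $|y|\le R'$ the zero set is isotopic to that of $V$. For $|y|\ge R'$ and $|x|\le r_0$, each circle carries $K$ simple zeros close to those of $S_0$, by \eqref{eq:sharp}, \eqref{eq:gauss} and Proposition \ref{prop:profiles}(2). For $|x|\ge r_0$, we have $U\to S$ in $C^1$ as $t\to0$.

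Lemma \ref{lem:fold} now applies to $e^{\mu t}U$, and gives a solution $u^j$ with the required trace. It converges to $\bar u$ away from the origin as $t\to0$, and it is bounded by $C(|x|+\sqrt t)^\gamma$. So it is continuous up to $t=0$, with initial value $\bar u$. Its vertices are $(\eps\sqrt t)^{1+\ii\kappa}\Psi_h(P)$, which gives (3) with $\rho_j=\eps_j\operatorname{diam}P$. \qed

\section{The singular limit}\label{sec:limit}

After multiplication by $e^{-\mu t}$, we may take $\mu=0$ in the differential inequalities.

\subsection{Compactness and comparison}

\begin{lemma}\label{lem:comp}
Let $v^n\ge0$ be continuous $K$-tuples, locally uniformly bounded in $\Omega\times(t_1,t_2]$. Assume that $v_i^n$ is subcaloric, that $\widehat v_i^n$ is supercaloric for ratios $b^n_{ij}\to b_{ij}>0$, and that $v_i^nv_j^n\to0$ in $L^1_{\rm loc}$ for $i\ne j$. Then a subsequence converges locally uniformly to a solution of \eqref{eq:S}.
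\end{lemma}

\begin{proof}
Bounded families of subcaloric functions are precompact in $L^1_{\rm loc}$. Let $v$ be a limit, defined at every point by the limit of its means over shrinking heat balls. Then $v_i$ is upper semicontinuous and $\widehat v_i$ is lower semicontinuous.

Upper semicontinuity and convergence of the means imply that the means of $|v_i-v_i(X)|$ at a point $X$ tend to $0$. Hence $v_iv_j=0$ everywhere. So $v_i=(\widehat v_i)^+$ is also lower semicontinuous. If $X_n\to X$, the mean value inequalities give
\[
\limsup v_i^n(X_n)\le v_i(X),\qquad\liminf\widehat v_i^n(X_n)\ge\widehat v_i(X).
\]
Since $v_i^n\ge(\widehat v_i^n)^+$, the convergence is locally uniform.
\end{proof}

The lemma applies to solutions of \eqref{eq:beta} whose data converge uniformly to segregated data. Indeed,
\[
(\partial_t-\Delta-\mu)\widehat u_i=\beta\sum_{j\ne i}\sum_{l\ne i,j}b_{ij}a_{jl}u_ju_l\ge0,
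\]
and testing \eqref{eq:beta} bounds $\beta u_iu_j$ in $L^1_{\rm loc}$. Moreover $(H[\widehat u_i])^+\le u_i\le H[u_i]$, where $H[\cdot]$ is the solution of the linear equation with the same data. In the limit these two barriers agree on the parabolic boundary. So the convergence is uniform on the closed cylinder.

Part (a) of the next lemma is the known reason for uniqueness in the symmetric case; see \cite{WZ} and \cite[Lemma 3.2]{LV}.

\begin{lemma}\label{lem:dist}
Let $u,v$ solve \eqref{eq:S}, and let $D=\sum_i|u_i-v_i|$.
\begin{itemize}
\item[(a)] If all $b_{ij}=1$, then $D$ is subcaloric.
\item[(b)] In an open set where $u_l=0$ for all $l\ne i,j$, the functions $E_+=\widehat u_i-\widehat v_i$ and $E_-=b_{ij}(\widehat u_j-\widehat v_j)$ are subcaloric, and
\[
E_++E_-=\sum_{l\ne i,j}(b_{il}+b_{ij}b_{jl})v_l,\qquad C^{-1}D\le\max(E_+,E_-)\le CD .
\]
The constant $C$ tends to $1$ as all the ratios tend to $1$.
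\end{itemize}
\end{lemma}

\begin{proof}
(a) At a point where $D>0$ we may assume $u_i>v_i$ for some $i$. Near that point $\widehat u_i=u_i$ is caloric, and the subcaloric function $\widehat u_i-\widehat v_i$ touches $D$ from below. So $D$ has the sub-mean value property there. This is trivial where $D=0$.

(b) The function $\widehat u_i=-b_{ij}\widehat u_j$ is caloric, which gives the first two claims. Where $v_l=0$ for all $l\neq i,j$, the maximum equals $|u_i-v_i|+b_{ij}|u_j-v_j|$. Where some such $v_l$ is positive, it equals $\max(\widehat u_i+b_{il}v_l,\,-\widehat u_i+b_{ij}b_{jl}v_l)$. Both expressions are comparable to $D$ as stated.
\end{proof}

\subsection{Weak-strong uniqueness}

Call a solution on $\overline B\times(0,T]$ \emph{simple} if locally at most two of its components are nonzero, except along finitely many disjoint $C^1$ curves $p(t)\in B$ of triple points. Near these curves we require it to be the folding of a twisted function with
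\[
\nabla U=\nabla\real\big(c_p(t)(x-p(t))^{3/2-\ii\alpha_p}\big)+O(|x-p(t)|),
\]
locally uniformly in $t$, where $c_p$ is continuous and nonzero. By Lemma \ref{lem:K}(c), the solutions of Section \ref{sec:main} are simple when $K\in\{4,6\}$.

\begin{proposition}\label{prop:ws}
There is $\eta=\eta(K)>0$ with the following property. Let $u$ be simple, and assume either that it has no triple points or that $\max|b_{ij}-1|\le\eta$. Let $t_0>0$. Then every solution $v$ of \eqref{eq:S} on $\overline B\times[t_0,T]$ that agrees with $u$ on the parabolic boundary coincides with $u$.
\end{proposition}

\begin{proof}
\textbf{Step 1. A difference can only start at a triple point.} Suppose $v\ne u$. We may take $t_0$ to be the last time up to which they agree, and set $v=u$ for $t<t_0$. Let $e_\delta>0$ be the maximum of $D$ for $t\le t_0+\delta$, attained at $(x_\delta,t_\delta)$. Then $e_\delta\to0$ as $\delta\to0$.

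Let $x_*\in\overline B$ not be a triple point at time $t_0$. In a fixed neighborhood of $(x_*,t_0)$, the function $\max(E_+,E_-)$ is subcaloric, and it vanishes at $t_0$ and on $\partial B$. For $t\le t_0+\delta$ it is at most $Ce_\delta$. By comparison, it is $o(e_\delta)$ near $x_*$ for these times. So $x_\delta$ accumulates only at triple points. This settles the first alternative.

\textbf{Step 2. Blow-up.} Suppose there are counterexamples with ratios $b_{ij}^n\to1$. For each of them, center the coordinates at the triple point $(p(t_\delta),t_\delta)$ nearest to $x_\delta$, rescale parabolically by $\rho$, and divide both solutions by $e_\delta$. After a rotation, $u$ becomes $M(Y_n+o(1))$ as $\rho\to0$. Here $Y_n$ is the folding of $\real x^{3/2-\ii\alpha_p}$, and $M$ is a multiple of $\rho^{\gamma_p}/e_\delta$, with a factor bounded above and below as $\delta\to0$.

Choose the least $\rho\ge|x_\delta-p(t_\delta)|$ for which $M\ge1$. Then $\rho\to0$ as $\delta\to0$. Taking $\delta=\delta_n$ small enough, we obtain solutions $u^n,v^n$ on cylinders exhausting $\C\times(-\infty,0]$, with
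\[
u^n/M_n\to Y,\qquad D^n\le1=D^n(x_n,0),\qquad|x_n|\le1,\qquad|x_n|=1\ \text{ if }M_n>1 .
\]
Here $Y$ is the folding of $\real x^{3/2}$, which occupies three equal sectors. Near each point with $x\ne0$, and for large $n$, only the components that are present in $Y$ are present in $u^n$. We pass to subsequences freely.

\textbf{Step 3. The case $M_n\to\infty$.} Consider the open sector formed by two of the sectors, say $i$ and $j$. There each $v_l^n$ with $l\ne i,j$ is locally bounded by $1$ and supported in $\{\sum_mu_m^n\le1\}$. The measure of this set tends to $0$ locally. Being subcaloric, $v_l^n$ tends to $0$ locally uniformly.

So $E_+^n+E_-^n\to0$. By the mean value inequalities for $E^n_+$ and $E^n_-$, the function $E_+^n$ converges locally uniformly to a caloric function $E_{ij}$, and $|E_{ij}|=\lim D^n$. Thus $\lim D^n$ is subcaloric for $x\neq0$. It attains its maximum $1$ at time $0$, so it is identically $1$.

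Each $E_{ij}$ is therefore a constant $\pm1$. It equals $\lim(u_i^n-v_i^n)$ in sector $i$, and $-\lim(u_j^n-v_j^n)$ in sector $j$. We have found three signs that are pairwise opposite, a contradiction.

\textbf{Step 4. The case $M_n\to M<\infty$.} By Lemma \ref{lem:comp}, $v^n$ converges to a solution $v$ with all ratios equal to $1$. By Lemma \ref{lem:dist}(a) and the strong maximum principle, its distance $D$ from $MY$ is identically $1$. The pairs $n^{3/2}MY(x)$ and $v(nx,n^2t)$ then contradict Step 3.
\end{proof}

The last argument of Step 3 uses that the number of phases is odd. This is where the proof fails at the center of the spirals of Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:beta}]
For $t_0>0$, solve \eqref{eq:beta} on $(t_0,T_j)$ with the data of $u^j$. By compactness and Proposition \ref{prop:ws}, the solutions converge uniformly to $u^j$ as $\beta\to+\infty$. Now let $t_0=t_0(\beta)$ tend to $0$ slowly enough. Shift time by $t_0$, and compose with the rotation by $-\omega t_0$. This restores the boundary data, and the resulting solutions converge to $u^j$ by its uniform continuity.
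\end{proof}

\subsection{Proof of Theorem \ref{thm:iff}}

Replacing $u_i$ by $u_i/c_i$, with $c_i>0$, changes $b_{ij}$ into $b_{ij}c_j/c_i$. Under (i), the choice $c_1=1$, $c_i=b_{i1}$ makes all ratios equal to $1$. Then (ii) and (iii) follow from Lemma \ref{lem:dist}(a). By compactness, (ii) implies (iv).

Suppose that (i) fails. After relabeling and rescaling, $b_{12}=b_{23}=b_{31}=b>1$. We set all other densities equal to zero, and disprove (iii) and (iv).

\emph{Failure of \textup{(iii)}.} Consider six phases, with ratios $b_{ij}=b$, $b^{-1}$ or $1$ according as $j-i\equiv1$, $2$ or $0$ modulo $3$. Then $\alpha=\frac3\pi\ln b\ne0$. The folding of $\real x^{3-\ii\alpha}$ is a regular spiral satisfying (B), with $\mu=\omega=0$. In the solutions given by Theorems \ref{thm:main} and \ref{thm:rot}, the phases $i$ and $i+3$ never touch. By the proof of Lemma \ref{lem:fold}, the sums $u_i+u_{i+3}$, $i=1,2,3$, solve the original problem. This gives infinitely many stationary solutions with the same trace, and also the three-species version of Theorem \ref{thm:main}.

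\emph{Failure of \textup{(iv)}.} To cover strong asymmetry as well, we use solutions without triple points, made of infinitely many rings. Choose $\ell>0$ with $e^{2\pi/\ell}<b$, and put $a=2+\ii\ell$. The function
\[
F=t^{-a}f(|x|^2/4t),\qquad f(\xi)={}_1F_1(a;1;-\xi),
\]
is caloric, because $(\xi e^\xi f')'+ae^\xi f=0$. If $f$ vanished at some $\xi_0>0$, testing this equation with $\bar f$ on $(0,\xi_0)$ would make $a$ real. So $f$ has no zeros. Also $f\sim\xi^{-a}/\Gamma(1-a)$ at infinity. Hence $F$ extends continuously to $t=0$, $x\ne0$, and
\[
\ln F=-a\ln(t+|x|^2)+O(1).
\]

Let $\mathcal G$ be the Dirichlet heat kernel of $B$ with pole at $0$. For $t\le1$ we have $0\le\mathcal G\le C/(t+|x|^2)\le C|F|$. So for small $|\sigma|$ the caloric function $U_\sigma=\real F+\sigma\mathcal G$ has sign $(-1)^n$ wherever $\arg F=n\pi$. For $n\in\Z$, assign the set
\[
\{(-1)^nU_\sigma>0,\ |\arg F-n\pi|<\pi\}
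\]
to the species $n$ modulo $3$, with density $b^{-n}|U_\sigma|$.

Away from $(0,0)$, at most two consecutive sets are locally present. Their densities combine, with ratio $b$, into a multiple of $U_\sigma$. So we obtain a simple solution $u^\sigma$ without triple points. On the $n$-th set its density is at most $Cb^{-n}e^{2\pi n/\ell}$, so $u^\sigma$ is continuous at $(0,0)$ as well. Its initial and boundary data do not depend on $\sigma$, whereas $u^\sigma$ does.

By Proposition \ref{prop:ws} and the time shift used for Theorem \ref{thm:beta}, each $e^{\mu t}u^\sigma$ is a uniform limit of solutions of \eqref{eq:beta} on $\overline B\times[0,1/2]$. Alternating between two values of $\sigma$ as $\beta\to+\infty$ contradicts (iv). \qed

\appendix
\section{Weighted estimates near a vertex}

Parts (a)--(d) below are instances of Kondrat'ev's theory \cite{Ko}. We use polar coordinates at a vertex $p$. At the center, functions are equivariant.

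\begin{lemma}\label{lem:K}
The following hold, with the corresponding bounds on smaller neighborhoods.
\begin{itemize}
\item[(a)] If $U\in H^2_*$ is supported near $p$, then $\sup|U|/r\le C\|U\|_{H^2_*}\le C\|\Delta U\|_2$.
\item[(b)] Near a free vertex, $\Dcal=H^2_*\oplus\{\real(c(y-p)^{\nu_p-1}):c\in\C\}$. Near the center, $\Dcal=H^2_*$.
\item[(c)] If $q_p=3$, $U\in H^2_*$ and $\Delta U\in H^1$, then $\nabla U\in\Dcal$, and $\nabla U=\nabla\real(c(y-p)^{\nu_p})+O(r)$ for some $c\in\C$.
\item[(d)] If $|U|\le1$ and $|\Delta U|\le r^{a-1}$ near the center, with $a>0$, then $|U|+r|\nabla U|\le Cr^{\min(a,k/2)}$.
\item[(e)] Let $p$ be the only vertex in $\C$, and let $\real\lambda\ge0$, $\lambda\ne0$. For $f\in L^2$, the equation $(\lambda-\Delta)U=f$ has a unique solution in $\Dcal$, and
\[
|\lambda|\|U\|_2+|\lambda|^{1/2}\big(\|\nabla U\|_2+\|U/r\|_2\big)\le C\|f\|_2 .
\]
\end{itemize}
\end{lemma}

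\begin{proof}
With $s=\ln r$, the operator $r^2\Delta$ acts on the $m$-th Fourier coefficient of $w=e^{-\alpha_p\theta}U$ as $\partial_s^2-(m-\ii\alpha_p)^2$. If $a\ge0$ is not the modulus of a frequency, then
\[
|(a+\ii\xi)^2-(m-\ii\alpha_p)^2|\ge c(1+\xi^2+m^2)\qquad(\xi\in\R).
\]
So the operator is an isomorphism from $e^{as}H^2$ onto $e^{as}L^2$ on the cylinder. The inverses for two values of $a$ differ by the homogeneous solutions $\real(c(y-p)^{m-\ii\alpha_p})$ with $m$ between them.

The spaces $H^1_*$ and $H^2_*$ correspond to $a=0$ and $a=1$, and neither number is a frequency. Together with the Sobolev embedding on the cylinder, this gives (a) and (b). For (d), use an admissible exponent in $(a,a+1)$, followed by interior estimates.

In (c), the components of $\nabla U$ lie in $H^1_*$ and have Laplacian in $L^2$. Apply the decomposition of (b), for frequencies in $1/2+\Z$, to each of them. The two leading coefficients are related by $\partial_1\partial_2U=\partial_2\partial_1U$, which gives the stated form.

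In (e), scaling reduces the claim to $|\lambda|=1$. For $m^2>\alpha_p^2+1$, the numbers $(m-\ii\alpha_p)^2$ lie in a fixed sector of half-angle less than $\pi/2$ around the positive axis. The Lax--Milgram theorem then applies uniformly. For the finitely many other modes, let $\nu'=\sign(m)(m-\ii\alpha_p)$, so that $\real\nu'\ge1/2$. The Green function satisfies
\[
|I_{\nu'}(\sqrt\lambda\,r_<)K_{\nu'}(\sqrt\lambda\,r_>)|\le C(r_</r_>)^{1/2}(1+r_<)^{-1}e^{-c(r_>-r_<)} .
\]
Schur's test and the Cauchy--Schwarz inequality bound $\|U\|_2$ and $\|U/r\|_2$, and testing the equation bounds $\|\nabla U\|_2$. No nontrivial combination of $I_{\nu'}$ and $K_{\nu'}$ belongs to $\Dcal$, which gives uniqueness.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABC} D. Albritton, E. Bru\'e, M. Colombo, \emph{Gluing non-unique Navier--Stokes solutions}, Ann. PDE 9 (2023).
\bibitem{AIC} S. Angenent, T. Ilmanen, D. L. Chopp, \emph{A computed example of nonuniqueness of mean curvature flow in $\R^3$}, Comm. Partial Differential Equations 20 (1995), 1937--1958.
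\bibitem{BHL} C.-M. Brauner, J. Hulshof, A. Lunardi, \emph{A general approach to stability in free boundary problems}, J. Differential Equations 164 (2000), 16--48.
\bibitem{CTV} M. Conti, S. Terracini, G. Verzini, \emph{Uniqueness and least energy property for solutions to strongly competing systems}, Interfaces Free Bound. 8 (2006), 437--446.
\bibitem{DWZ} E. N. Dancer, K. Wang, Z. Zhang, \emph{Dynamics of strongly competing systems with many species}, Trans. Amer. Math. Soc. 364 (2012), 961--1005.
\bibitem{GR} P. Germain, M. Rupflin, \emph{Selfsimilar expanders of the harmonic map flow}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011), 743--773.
\bibitem{JL} D. D. Joseph, T. S. Lundgren, \emph{Quasilinear Dirichlet problems driven by positive sources}, Arch. Rational Mech. Anal. 49 (1973), 241--269.
\bibitem{Ko} V. A. Kondrat'ev, \emph{Boundary value problems for elliptic equations in domains with conical or angular points}, Trudy Moskov. Mat. Obshch. 16 (1967), 209--292.
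\bibitem{LV} F. Lai, B. Velichkov, \emph{Uniqueness, asymptotics and rate of convergence of solutions to parabolic segregated systems}, arXiv:2612.15736.
\bibitem{LT} Z. Li, S. Terracini, \emph{Rotating spirals for three-component competition systems}, J. Differential Equations 426 (2025), 853--875.
\bibitem{MN} H. Murakawa, H. Ninomiya, \emph{Fast reaction limit of a three-component reaction-diffusion system}, J. Math. Anal. Appl. 379 (2011), 150--170.
\bibitem{STVZ} A. Salort, S. Terracini, G. Verzini, A. Zilio, \emph{Rotating spirals in segregated reaction-diffusion systems}, arXiv:2202.10369.
\bibitem{SVZ} G. Spadaro, G. Verzini, A. Zilio, \emph{Selection of the angular speed of rotating waves in segregated reaction-diffusion systems with asymmetric competition}, arXiv:2606.28203.
\bibitem{TVZ} S. Terracini, G. Verzini, A. Zilio, \emph{Spiraling asymptotic profiles of competition-diffusion systems}, Comm. Pure Appl. Math. 72 (2019), 2578--2620.
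\bibitem{WZ} K. Wang, Z. Zhang, \emph{Some new results in competing systems with many species}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 739--761.
\end{thebibliography}

\end{document}
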